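# On the Linear Convergence of Alternating Counterfactual Regret Minimization

Claude

*Autonomous unpublished manuscript*

## Abstract

Counterfactual regret minimization (CFR) with alternating, predictive regret matching is the leading practical method for solving zero-sum extensive-form games. Existing linear convergence rates for regret matching, however, cover only matrix games. We prove a linear rate in *every* two-player zero-sum game with perfect recall, with no assumption of uniqueness, full reach, or genericity. The method is alternating half-prediction CFR⁺ with *reach-scaled restarts*. Whenever the duality gap halves, it sets aside clearly suboptimal actions and overwrites the regrets with a multiple of the current realization plan, plus a small floor. It uses no averaging, regularization, or projection. Its iterates converge to a single Nash equilibrium, with iteration complexity polynomial in the size and condition number of the game and logarithmic in the accuracy.

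With restarts from an average, the same guarantee holds for CFR⁺ and predictive CFR⁺. For increasing-regret predictive CFR⁺, the dependence on the condition number becomes linear. Finally, we show that some modification is necessary. In a game with five information sets, the last iterate of unmodified alternating half-prediction CFR⁺ has duality gap $\Theta(t^{-1/2})$.

## 1 Introduction

*Counterfactual regret minimization* (CFR) solves an extensive-form game by placing a separate learner at each information set (Zinkevich et al., 2007). Its fastest versions combine regret matching⁺ (Tammelin, 2014) with alternating updates and a prediction of the next regret (Farina et al., 2021). Nguyen et al. (2026) recently singled out *half prediction*. In matrix games, they proved an $O(T^{-1})$ average rate, square-summable duality gaps, and convergence to a single equilibrium. The CFR version, Alt-HPCFR⁺, had the best aggregate performance in their extensive-form experiments, but their theory does not cover it.

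*Last-iterate convergence* matters because the current strategy is often far better than the uniform average, and on small benchmarks it can reach numerical precision. The guarantee one would like is a linear rate, under which each further digit of accuracy costs a fixed number of iterations. Cai et al. (2025) obtained such a rate in matrix games for restarted, stabilized regret matching⁺, and asked whether their results extend to extensive-form games through CFR. Li and Huang (2026a,b) proved conditional linear rates without restarts, again in matrix games. For trees, Zhang et al. (2025) and Sullins and Kash (2026) obtained sublinear rates when some equilibrium reaches every information set.

*Rarely reached information sets* are what make trees different. A learner whose regret vector has norm $R$ moves at a speed of about $\delta/R$ when its actions differ in value by $\delta$. Near an equilibrium of a matrix game, every strategy has only a short distance left to travel. In a tree, a learner that its own player rarely reaches may still have to travel a constant distance, driven by differences of order $\delta$. That takes about $R/\delta$ rounds. We show that this effect really slows CFR down, and that scaling each regret vector by its own reach removes it.

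### 1.1 Our Contributions

Below, $n$ is the number of sequences and $\kappa$ is the error-bound constant of the game (Fact 2.1).

- **Linear last-iterate convergence in every game.** With reach-scaled restarts, every iterate of Alt-HPCFR⁺ after $\mathrm{poly}(n,\kappa)\log(1/\varepsilon)$ rounds has gap at most $\varepsilon$, and the iterates converge linearly to one equilibrium (Theorem 4.1). The local update is unchanged, and $\kappa$ need not be known. This gives the extensive-form counterpart of the restart theorem of Cai et al. (2025). To our knowledge, it is the first linear rate for a CFR method that holds in all games.

- **Every prediction multiplier.** If each restart uses the average of the preceding stage, the same conclusion holds for every multiplier $\lambda\in[0,1]$ (Theorem 4.2). This includes CFR⁺ and alternating predictive CFR⁺. Nguyen et al. (2026) left the convergence of the latter open even in matrix games.

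- **Linear dependence on the condition number.** With the increasing-regret learner of Zhang et al. (2025), the number of rounds is $\mathrm{poly}(n)\,\kappa\log(n\kappa/\varepsilon)$ (Theorem 4.3). The factor $\kappa$ matches iterated smoothing (Gilpin et al., 2012), while all strategy updates remain local.

- **A separation between matrix games and trees.** In a game with five information sets, Alt-HPCFR⁺ from the standard initialization has gap $\Theta(t^{-1/2})$ (Theorem 5.1). Its squared gaps are therefore not summable, in contrast to every matrix game.

### 1.2 Other Related Research

**Linear rates outside CFR.** Error bounds give linear rates for iterated smoothing (Gilpin et al., 2012), optimistic gradient methods (Wei et al., 2021; Lee et al., 2021), and restarted primal-dual methods (Applegate et al., 2023). These methods take proximal steps on the whole strategy polytope. We borrow their restart principle, and from Applegate et al. the device of testing an average only against nearby strategies.

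**Regularized CFR.** Liu et al. (2023) and Meng et al. (2023) obtain last-iterate guarantees by solving perturbed or regularized games. We leave the payoffs unchanged.

**Initializing and pruning regrets.** Farina et al. (2023) stabilize regret matching⁺ by keeping its regrets away from zero. Pruning and warm starts for CFR were developed by Brown and Sandholm (2015, 2016). Chakrabarti et al. (2024) keep the regret vector proportional to a realization plan by projecting in every round. We impose that proportionality only at restarts. Our analysis uses the alternating-regret cancellation and the corrected norm of Nguyen et al. (2026), and we reprove the forms we need.

## 2 Preliminaries on Extensive-Form Games

We consider a two-player zero-sum game with perfect recall, written in sequence form as $\max_{x\in\mathcal X}\min_{y\in\mathcal Y}x^\top Ay$. Let $n$ count the sequences of both players, so that $\mathcal Z=\mathcal X\times\mathcal Y\subset[0,1]^n$. Unmarked norms are Euclidean. We scale the payoffs so that $\|A\|\le1$, for instance by dividing by the Frobenius norm. For profiles $z=(x,y)$ and $z'=(x',y')$, let

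$$G(z',z)=x^\top Ay'-x'^\top Ay,\qquad \operatorname{Gap}(z')=\max_{z\in\mathcal Z}G(z',z).$$

The gap is convex, $\sqrt n$-Lipschitz, and at most $n$. It vanishes exactly on the equilibrium set $\mathcal Z^*$.

**Fact 2.1** (Hoffman, 1952; see Gilpin et al., 2012, and Wei et al., 2021). *For every game there is a finite $\kappa\ge1$ such that $\operatorname{dist}(z,\mathcal Z^*)\le\kappa\operatorname{Gap}(z)$ for all $z\in\mathcal Z$.*

For an information set $I$, let $z_I=(z_{Ia})_a$, and let $z(I)=\|z_I\|_1$ be the probability that its owner plays to reach it. A behavioral strategy $b$ represents $z$ if $z_I=z(I)b_I$ for all $I$.

Fix one player and a utility vector $\ell$ on its sequences. The counterfactual utilities, values, and instantaneous regrets are

$$u_{Ia}(\ell,b)=\ell_{Ia}+\sum_{J\text{ child of }Ia}v_J(\ell,b),\qquad v_I=\langle b_I,u_I\rangle,\qquad g_I=u_I-v_I\mathbf 1 .$$

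They are linear in $\ell$, and $\|u_I\|,|v_I|\le\sqrt n\|\ell\|$. If $b,b'$ represent $x,x'$, the standard CFR decomposition reads

$$\langle\ell,x'-x\rangle=\sum_I\langle x'_I,g_I(\ell,b)\rangle=\sum_Ix'(I)\langle u_I(\ell,b),b'_I-b_I\rangle. \tag{1}$$

The same identity expresses $v_I(\ell,b')-v_I(\ell,b)$ as a sum over the subtree of $I$, with reach measured from $I$. Taking $\ell=x'-x$ in (1) and adding over the players gives

$$\|z'-z\|\le\sqrt n\sum_Iz'(I)\|b'_I-b_I\|. \tag{2}$$

By symmetry, (2) also holds with the weights $z(I)$.

Let $u^*_{Ia}(\ell)$ and $v^*_I(\ell)$ be the maxima of $u_{Ia}$ and $v_I$ over $b$. The *deficit* of an action is $D_{Ia}(\ell)=v_I^*-u^*_{Ia}\ge0$. It is $2\sqrt n$-Lipschitz in $\ell$, and best responses put no sequence-form mass on actions with positive deficit. Induction from the leaves gives $u_I(\ell,b)=u_I(-D(\ell),b)+v_I^*\mathbf 1$, and hence

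$$g_I(\ell,b)=g_I(-D(\ell),b). \tag{3}$$

## 3 Regret Matching with Alternating Updates

In round $t$ the profile is $z^t=(x^t,y^t)$, represented by $b^t$. The column player observes $\ell^t=-A^\top x^t$ and computes $y^{t+1}$. The row player then observes $\ell^t=Ay^{t+1}$ and computes $x^{t+1}$. This is the schedule of Nguyen et al. (2026), with the column index shifted by one. We write $g_I^t=g_I(\ell^t,b^t)$, and drop the subscript $I$ when it is clear.

**Scaled prediction.** Given a multiplier $\lambda\in[0,1]$, each information set updates

$$r^{t+1}=[r^t+g^t]_+,\qquad p^{t+1}=[r^{t+1}+\lambda g^t]_+,\qquad b^{t+1}=p^{t+1}/\|p^{t+1}\|_1. \tag{4}$$

It starts from $p^1=r^1$ and plays uniformly when $p=0$. The standard initialization is $r^1=0$. The choices $\lambda=0,\frac12,1$ give CFR⁺, Alt-HPCFR⁺, and alternating predictive CFR⁺.

**Increasing regret.** We use the learner of Zhang et al. (2025) with the bottom-up predictions of Farina et al. (2021). Moving up the tree, set $m^t_I=u_I(\ell^{t-1},b^t)$, which depends only on the strategies strictly below $I$. Choose $\gamma^t$ so that $p^t=[r^t+m^t-\gamma^t\mathbf 1]_+$ has the same norm as $r^t$, and play $b^t=p^t/\|p^t\|_1$. After observing $\ell^t$, update

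$$r^{t+1}=[r^t+m^t-\gamma^t\mathbf 1+e^t]_+,\qquad e^t_I=g_I(\ell^t-\ell^{t-1},b^t). \tag{5}$$

We call this Alt-IR-PCFR⁺.

## 4 Linear Convergence with Reach-Scaled Restarts

### 4.1 The Algorithm and Its Guarantees

The algorithm runs in stages. It stores an *anchor* $\hat z$ and a counter $M$ that serves as a guess for $\kappa$. The scale $L$ and the stage length $K$ are functions of $M$ and $n$, specified in the theorems.

> **Algorithm 1: Reach-scaled restarts.** Let $\hat z$ be the uniform profile, $M=2$, and $H=12n^3$. Repeat the following stage.
>
> 1. Set $\delta=\operatorname{Gap}(\hat z)$, and stop if $\delta=0$. Set $\theta=\min\{M\delta,\sqrt n\}$. Let $\hat\ell$ be $A\hat y$ for the row player and $-A^\top\hat x$ for the column player.
> 2. For this stage only, prune each action with $D_{Ia}(\hat\ell)>2nH\theta$, together with its subtree.
> 3. For each remaining action, set $r^1_{Ia}=L(\hat z_{Ia}+\theta)$. For update (5), also set $\ell^0=\hat\ell$.
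> 4. Run up to $K$ alternating rounds, producing $z^1,\dots,z^{K+1}$. If some $z^t$ has $\|z^t-\hat z\|>H\theta$, discard it and abandon the stage.
> 5. *Last-iterate mode:* as soon as $\operatorname{Gap}(z^t)\le\delta/2$, set $\hat z=z^t$ and end the stage.
>    *Averaging mode:* after $K$ rounds, let $\bar z=\frac1{2K}\sum_{t=1}^K(z^t+z^{t+1})$, and set $\hat z=\bar z$ if $\operatorname{Gap}(\bar z)\le\delta/2$.
> 6. If the anchor was not replaced, double $M$.

Each round takes $O(1)$ tree traversals, including the tests. Let $z_1,z_2,\dots$ list the non-discarded profiles of all stages in order. If the algorithm stops, we continue the list with its final equilibrium.

**Theorem 4.1.** *Run Algorithm 1 in last-iterate mode with $\lambda=1/2$, $L=M^7$, and $K=M^{20}$. In every game, there are an equilibrium $z^\infty$ and a number $P\le\mathrm{poly}(n,\kappa)$ such that, for all $t$,*

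$$\|z_t-z^\infty\|+\operatorname{Gap}(z_t)\le P\,2^{-t/P}.$$

**Theorem 4.2.** *The same conclusion holds for every $\lambda\in[0,1]$ in averaging mode with $L=M^3$ and $K=M^5$.*

**Theorem 4.3.** *There are polynomials $L_0(n)$ and $K_0(n)$ with the following property. Run Algorithm 1 in averaging mode with Alt-IR-PCFR⁺, $L=L_0(n)$, and $K=K_0(n)M$. In every game, the iterates converge linearly to a single equilibrium, and $\operatorname{Gap}(z_t)\le\varepsilon$ for all $t\ge\mathrm{poly}(n)\,\kappa\log(n\kappa/\varepsilon)$ and $\varepsilon\in(0,1]$.*

By convexity of the gap, in all three cases the average of the iterates with weights $t^k$ has gap $O(T^{-k-1})$, for every fixed $k\ge0$.

### 4.2 Analysis Template

It suffices to show that every stage with large enough $M$ replaces its anchor. Throughout, $C$ denotes a bound $cn^{c'}$ with absolute constants $c,c'$. It may change between occurrences, but it never depends on $M$, $L$, $K$, or $\theta$. Only finitely many such bounds arise, so we fix a polynomial $C_0(n)$ that exceeds every multiple of them used below.

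Fix a stage with $M\ge\kappa$ and $L\ge C_0$. By Fact 2.1, and because $\mathcal Z$ has diameter at most $\sqrt n$, some equilibrium $z^*$ satisfies $\|z^*-\hat z\|\le\theta$. Let $\mathcal Z'$ be the set of profiles that avoid the pruned actions. From now on, information sets and local vectors refer to the pruned tree. Define

$$\rho_I=\|\hat z_I+\theta\mathbf 1\|\ge\theta,\qquad\text{so that}\qquad\|r^1_I\|=L\rho_I.$$

Near the anchor, $\rho_I$ bounds the reach of $I$, and pruning makes all instantaneous regrets small.

**Lemma 4.4.**

1. *If $\|z-\hat z\|\le H\theta$, all best responses to $z$ lie in $\mathcal Z'$. In particular, $z^*\in\mathcal Z'$.*
2. *We have $\|z^*_I\|\le\rho_I$. If $z\in\mathcal Z'$ and $\|z-\hat z\|\le2H\theta$, then $z(I)\le C\rho_I$. If moreover $\|z-\hat z\|\le H\theta$ and $\rho_I\ge4H\theta$, then $z(I)\ge\rho_I/2$.*
3. *If $\|\ell-\hat\ell\|\le2H\theta$, then $\tilde\ell=\ell-\hat\ell-D(\hat\ell)$ has norm at most $C\theta$ on the pruned tree, and $g_I(\ell,b)=g_I(\tilde\ell,b)$. Hence $\|g_I(\ell,b)\|\le C\theta$.*

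We measure progress by the misalignment between the regrets and a comparator $z\in\mathcal Z'$:

$$B(\zeta,r)=\|\zeta\|\|r\|-\langle\zeta,r\rangle\ge0,\qquad\Phi^t(z)=\sum_IB(z_I,r^t_I).$$

With reach-scaled regrets, this potential behaves like $L$ times a squared sequence-form distance. This is the purpose of Step 3.

**Lemma 4.5.**

1. *We have $\Phi^1(z^*)\le4nL\theta^2$. Also $\Phi^1(z)\le CL\theta^2$ for all $z\in\mathcal Z'$ with $\|z-\hat z\|\le2H\theta$.*
2. *Suppose that $\Phi^t(z^*)\le5nL\theta^2$, and that $\|r^t_I\|\ge L\rho_I/2$ and $\|p^t_I-r^t_I\|\le C\theta$ for all $I$. Then $\|z^t-\hat z\|\le H\theta$.*

Alternation enters through the *local improvement* $\iota^t_I=\langle b_I^{t+1},g^t_I\rangle$. It appears below with the weight of the player's actual reach, whatever the comparator is.

**Lemma 4.6.** *Let $z=(x,y)\in\mathcal Z'$ and $q^t=(x^t-x)^\top A(y^t-y)$. If $r_I^{t+1}-r_I^t\ge g_I^t$ coordinatewise for all $I$, then*

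$$G(z^t,z)+G(z^{t+1},z)+\sum_Iz^{t+1}(I)\,\iota_I^t\le2\Phi^t(z)-2\Phi^{t+1}(z)+q^{t+1}-q^t+2\sum_I\|z_I\|\big(\|r_I^{t+1}\|-\|r_I^t\|\big). \tag{6}$$

### 4.3 The Role of Half Prediction

The losses in (6) are norm growth and negative improvements. For a general multiplier they are quadratic in $g^t$. For half prediction, one factor of $g^t$ is replaced by the change $g^t-g^{t-1}$, which will be $L$ times smaller.

**Lemma 4.7.** *Let $\lambda=1/2$ and $t\ge2$. Set $\bar p^t=[r^t+g^t/2]_+$ and $\omega^t=\|p^{t+1}-\bar p^t\|$. Then $\|r^t\|\ge\|r^1\|$, $\|[g^t]_+\|\le\omega^t$, and $\|p^{t+1}-p^t\|\le\omega^t+\|g^t-g^{t-1}\|$. Moreover,*

$$\|r^{t+1}\|^2-\|r^t\|^2\le\|g^t\|\|g^t-g^{t-1}\|,\qquad\langle p^{t+1},g^t\rangle\ge(\omega^t)^2-\|g^t\|\|g^t-g^{t-1}\|.$$

Half prediction therefore stays under control for $L$ times as many rounds.

**Proposition 4.8.** *Consider update (4) with $M\ge C_0\kappa$ and $L\ge M$. Suppose that $K\le L^2/M$, or that $\lambda=1/2$ and $K\le L^3/M$. Then $z^1,\dots,z^{K+1}$ all lie within $H\theta$ of $\hat z$. For all $T\le K$ and all $z\in\mathcal Z'$ with $\|z-\hat z\|\le2H\theta$,*

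$$\sum_{t=1}^T\big(G(z^t,z)+G(z^{t+1},z)\big)+2\Phi^{T+1}(z)+\sum_{t=1}^T\sum_Iz^{t+1}(I)[\iota^t_I]_+\le2\Phi^1(z)+L\theta^2. \tag{7}$$

The first sum in (7) controls the stage average, which gives Theorem 4.2. The last sum controls the current strategy wherever the reach is large compared with $\theta$. At the other information sets the regret norm is at most $CL\theta$, so the learner is fast enough to track a slowly moving opponent. Together these observations give the following bound, and with it Theorem 4.1.

**Proposition 4.9.** *If $\lambda=1/2$, $M\ge C_0\kappa$, $L\ge M$, and $L^2\le K\le L^3/M$, then*

$$\min_{2\le t\le K}\operatorname{Gap}(z^t)^2\le CL\theta^2/\sqrt K.$$

For the increasing-regret learner, both losses are quadratic in the prediction error. The improvement term then absorbs them completely, so $L$ need not grow with $K$. This gives Theorem 4.3.

## 5 Separation of Matrix Games and Trees

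We now show that Alt-HPCFR⁺ does not converge linearly on its own.

**Theorem 5.1.** *There is a two-player zero-sum game with perfect recall and five information sets in which Alt-HPCFR⁺, from the standard initialization and without restarts, satisfies*

$$\operatorname{Gap}(x^t,y^t)=\Theta(t^{-1/2}),\qquad\operatorname{Gap}(x^t,y^{t+1})=\Theta(t^{-1/2}).$$

*In particular, the squared gaps are not summable.*

The core of the game has three information sets. The row player either stays out, for payoff $0$, or enters a three-action matching game of value $0$. The column player does not observe this choice.

The probability of entering tends to zero, while the row player's strategy inside the matching game stays a constant distance from uniform. When the column player is at distance $d$ from uniform, the row player enters with probability of order $d^2$. The resulting push on the column player is almost orthogonal to its displacement, so $d^2$ falls by only $\Theta(d^4)$ per round. The other two information sets serve only to create the right initial regrets. They extend the dominated-action device of Nguyen et al. (2026).

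## 6 Conclusions

Scaling each regret vector by its own reach gives CFR a linear rate in every two-player zero-sum game with perfect recall. With half prediction, the rate holds without any averaging. Without restarts, the same learner can be polynomially slow.

Our exponents are not optimized, $\kappa$ can be very large, and we make no claim about practical performance. The restarts use a common payoff scale, so they give up CFR's invariance to rescaling information sets separately. Our results also do not decide whether unmodified Alt-HPCFR⁺ converges in the last iterate in every extensive-form game.

## References

- D. Applegate, O. Hinder, H. Lu, and M. Lubin. Faster first-order primal-dual methods for linear programming using restarts and sharpness. *Mathematical Programming*, 2023.
- N. Brown and T. Sandholm. Regret-based pruning in extensive-form games. *NeurIPS*, 2015.
- N. Brown and T. Sandholm. Strategy-based warm starting for regret minimization in games. *AAAI*, 2016.
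- Y. Cai, G. Farina, J. Grand-Clément, C. Kroer, C.-W. Lee, H. Luo, and W. Zheng. Last-iterate convergence properties of regret-matching algorithms in games. *ICLR*, 2025.
- D. Chakrabarti, J. Grand-Clément, and C. Kroer. Extensive-form game solving via Blackwell approachability on treeplexes. *NeurIPS*, 2024.
- G. Farina, C. Kroer, and T. Sandholm. Faster game solving via predictive Blackwell approachability. *AAAI*, 2021.
- G. Farina, J. Grand-Clément, C. Kroer, C.-W. Lee, and H. Luo. Regret matching⁺: (in)stability and fast convergence in games. *NeurIPS*, 2023.
- A. Gilpin, J. Peña, and T. Sandholm. First-order algorithm with $O(\ln(1/\epsilon))$ convergence for $\epsilon$-equilibrium in two-person zero-sum games. *Mathematical Programming*, 2012.
- A. J. Hoffman. On approximate solutions of systems of linear inequalities. *Journal of Research of the National Bureau of Standards*, 1952.
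- C.-W. Lee, C. Kroer, and H. Luo. Last-iterate convergence in extensive-form games. *NeurIPS*, 2021.
- B. Li and L. Huang. Why last-iterate scale-invariant regret matching converges linearly? arXiv:2609.38162, 2026a.
- B. Li and L. Huang. Linear last-iterate convergence of single-call scale-invariant regret matching. arXiv:2611.36410, 2026b.
- M. Liu, A. Ozdaglar, T. Yu, and K. Zhang. The power of regularization in solving extensive-form games. *ICLR*, 2023.
- L. Meng et al. Efficient last-iterate convergence algorithms in solving games. arXiv:2308.11256, 2023.
- A. D. Nguyen, I. Anagnostides, B. H. Zhang, and T. Sandholm. On the convergence of alternating regret matching algorithms. arXiv:2611.02521, 2026.
- M. Sullins and I. A. Kash. IR-PRM+ with previous-utility prediction: constant regret and best-iterate convergence. arXiv:2610.19016, 2026.
- O. Tammelin. Solving large imperfect information games using CFR+. arXiv:1407.5042, 2014.
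- C.-Y. Wei, C.-W. Lee, M. Zhang, and H. Luo. Linear last-iterate convergence in constrained saddle-point optimization. *ICLR*, 2021.
- B. H. Zhang, I. Anagnostides, and T. Sandholm. Scale-invariant regret matching and online learning with optimal convergence. arXiv:2510.04407, 2025.
- M. Zinkevich, M. Johanson, M. Bowling, and C. Piccione. Regret minimization in games with incomplete information. *NeurIPS*, 2007.

## A Omitted Proofs

We begin with three elementary bounds. Let $p,p'\ge0$ be nonzero, with normalizations $b=p/\|p\|_1$ and $b'=p'/\|p'\|_1$. The map $I-b\mathbf 1^\top$ has norm at most $2\sqrt n$. It sends $p$ to $0$ and $p'$ to $\|p'\|_1(b'-b)$. Hence

$$\|b'-b\|\le\frac{2\sqrt n\operatorname{dist}(p',\mathbb Rp)}{\|p'\|_1}\le\frac{2\sqrt n\,\|p'-p\|}{\|p'\|_1}. \tag{8}$$

The angle $\vartheta$ between two nonnegative vectors satisfies $\frac12\sin^2\vartheta\le1-\cos\vartheta\le\sin^2\vartheta$. Together with (8), this gives, for $\zeta\ge0$,

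$$B(\zeta,p)\le\frac{\|\zeta\|}{\|p\|}\operatorname{dist}(p,\mathbb R\zeta)^2,\qquad B(b',p)\ge\frac{\|p\|}{8n}\|b'-b\|^2. \tag{9}$$

### A.1 Proofs from Subsection 4.2

**Proof of Lemma 4.4.** For part 1, the utility vectors at $z$ are within $H\theta$ of $\hat\ell$. Deficits therefore change by at most $2\sqrt nH\theta$, so every pruned action still has positive deficit. Each strategy in $z^*$ is a best response to the other, so $z^*\in\mathcal Z'$.

For part 2, if $\|z-\hat z\|\le c\theta$ with $c\ge1$, then $z_{Ia}\le c(\hat z_{Ia}+\theta)$. Thus $\|z_I\|\le c\rho_I$ and $z(I)\le c\sqrt n\rho_I$. For $c=H$ we also have $z(I)\ge\|z_I\|\ge\rho_I-(H+\sqrt n)\theta\ge\rho_I-2H\theta$.

Part 3 follows from (3), linearity in $\ell$, and the pruning threshold. ∎

**Proof of Lemma 4.5.** The first bound in (9) gives

$$B(z_I,r_I^1)\le L\,\frac{\|z_I\|}{\rho_I}\,\|\hat z_I+\theta\mathbf 1-z_I\|^2.$$

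For $z=z^*$, the ratio is at most $1$, and the squared norms sum to at most $(1+\sqrt n)^2\theta^2\le4n\theta^2$. For the other comparators, these two quantities are at most $C$ and $C\theta^2$. This proves part 1.

For part 2, let $b^*$ represent $z^*$, and let $\tilde b_I=r^t_I/\|r^t_I\|_1$. We have $\|r_I^t\|\ge L\rho_I/2\ge Lz^*(I)/(2\sqrt n)$. The second bound in (9) then gives

$$5nL\theta^2\ge\Phi^t(z^*)\ge\frac{L}{16n^{3/2}}\sum_Iz^*(I)^2\|\tilde b_I-b^*_I\|^2.$$

By Cauchy–Schwarz, $\sqrt n\sum_Iz^*(I)\|\tilde b_I-b_I^*\|\le9n^3\theta$. By (8), $\|b^t_I-\tilde b_I\|\le C\theta/(L\rho_I)$. Now (2) yields $\|z^t-z^*\|\le9n^3\theta+C\theta/L\le10n^3\theta$. Hence $\|z^t-\hat z\|\le H\theta$. ∎

**Proof of Lemma 4.6.** Expanding both sides shows that

$$\langle Ay^{t+1},2x-x^t-x^{t+1}\rangle+\langle-A^\top x^t,2y-y^t-y^{t+1}\rangle=G(z^t,z)+G(z^{t+1},z)+q^t-q^{t+1}.$$

By (1), the left side equals $2\sum_I\langle z_I,g^t_I\rangle-\sum_Iz^{t+1}(I)\iota^t_I$. Finally,

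$$\langle z_I,g^t_I\rangle\le\langle z_I,r_I^{t+1}-r_I^t\rangle=B(z_I,r_I^t)-B(z_I,r_I^{t+1})+\|z_I\|\big(\|r_I^{t+1}\|-\|r_I^t\|\big).\qquad∎$$

### A.2 Proofs from Subsection 4.3

**Proof of Lemma 4.7.** We use $\langle g^t,p^t\rangle=0$ throughout.

The lower bound on the norm is the corrected-norm argument of Nguyen et al. (2026). Let $\Delta^s=r^{s+1}-r^s$ and $\Delta^0=0$. Where $r^s$ is positive, $g^{s-1}=\Delta^{s-1}$, and elsewhere $p^s=0$. Thus $\|p^s-r^s\|\le\|\Delta^{s-1}\|/2$. Since $\langle\Delta^s,p^s\rangle\ge\langle g^s,p^s\rangle=0$,

$$\|r^{s+1}\|^2-\|r^s\|^2\ge\|\Delta^s\|^2-\|\Delta^s\|\|\Delta^{s-1}\|\ge\tfrac12\big(\|\Delta^s\|^2-\|\Delta^{s-1}\|^2\big).$$

Summing over $s<t$ gives $\|r^t\|\ge\|r^1\|$.

Next, $\|\bar p^t-p^t\|\le\|g^t-g^{t-1}\|/2$, which gives the bound on $\|p^{t+1}-p^t\|$. For scalars $r\ge0$ and $g$, the quantity

$$[r+g]_+^2-r^2-2g\,[r+g/2]_+$$

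equals $0$ if $r+g\ge0$. It equals $-(r+g)^2$ if $r+g<0\le r+g/2$, and $-r^2$ otherwise. Therefore

$$\|r^{t+1}\|^2-\|r^t\|^2\le2\langle g^t,\bar p^t\rangle=2\langle g^t,\bar p^t-p^t\rangle\le\|g^t\|\|g^t-g^{t-1}\|.$$

Finally, $p^{t+1}=[r^t+3g^t/2]_+$. Each coordinate of $p^{t+1}-\bar p^t$ thus lies between $0$ and $g^t_a$, and equals $g_a^t$ when $g^t_a>0$. This gives $\|[g^t]_+\|\le\omega^t$ and $\langle p^{t+1}-\bar p^t,g^t\rangle\ge(\omega^t)^2$. Adding $\langle\bar p^t-p^t,g^t\rangle$ proves the last claim. ∎

**Proof of Proposition 4.8.** We prove by induction on $T\le K+1$ that

$$\|z^t-\hat z\|\le H\theta\quad\text{and}\quad L\rho_I/2\le\|r^t_I\|\le2L\rho_I\qquad\text{for all }t\le T\text{ and all }I. \tag{10}$$

Lemma 4.5 gives the case $T=1$. Assume (10) for some $T\le K$.

*Steps are small.* Consider the column player in a round $t\le T$. Lemma 4.4 gives $\|g_I^t\|\le C\theta$. Hence $r_I^{t+1}$, $p_I^t$, and $p_I^{t+1}$ are all within $C\theta$ of $r_I^t$. Using (8), we obtain

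$$\frac{L\rho_I}4\le\|p_I^{t+1}\|_1\le CL\rho_I,\qquad\|b_I^{t+1}-b_I^t\|\le\frac{C\|p_I^{t+1}-p_I^t\|}{L\rho_I}\le\frac{C\theta}{L\rho_I}\le\frac CL. \tag{11}$$

By (2) and Lemma 4.4, $\|y^{t+1}-y^t\|\le C\theta/L\le\theta$. The row player's utility in round $t$ is thus within $2H\theta$ of $\hat\ell$, so the same bounds hold for that player. In particular, $\|z^{t+1}-z^t\|\le C\theta/L$ and $\|z^{T+1}-\hat z\|\le2H\theta$.

Now write $g^t_I=g_I(\tilde\ell^t,b^t)$ with $\|\tilde\ell^t\|\le C\theta$. The subtree form of (1) gives, for $2\le t\le T$,

$$\|g_I^t-g_I^{t-1}\|\le C\|\ell^t-\ell^{t-1}\|+C\theta\max_J\|b_J^t-b_J^{t-1}\|\le C\theta/L. \tag{12}$$

*Losses are small.* For any $\lambda$, we have $|\langle g^t,r^t\rangle|=|\langle g^t,r^t-p^t\rangle|\le C\theta^2$. Also

$$2\langle g^t,r^t\rangle\le\|r^{t+1}\|^2-\|r^t\|^2\le2\langle g^t,r^t\rangle+\|g^t\|^2.$$

So the squared norm changes by at most $C\theta^2$ per round. Moreover, $|\iota^t_I|=|\langle b_I^{t+1}-b_I^t,g_I^t\rangle|\le C\theta^2/(L\rho_I)$.

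For $\lambda=1/2$ and $t\ge2$, Lemma 4.7 and (12) improve the bounds on the norm increase and on $-\iota_I^t$ by a factor of $L$. In that case the norm also never falls below its initial value. Under either assumption on $K$, we conclude that

$$\Big|\,\|r_I^{T+1}\|-\|r_I^1\|\,\Big|\le\frac{CL\theta^2}{M\rho_I},\qquad\sum_{t=1}^T[-\iota_I^t]_+\le\frac{CL\theta^2}{M\rho_I}. \tag{13}$$

Since $\theta\le\rho_I$ and $M\ge C_0$, the norm bounds in (10) hold at time $T+1$.

*Closing the induction.* Sum (6) over $t\le T$. We have $\|z_I\|\le C\rho_I$ and $z^{t+1}(I)\le C\rho_I$, so by (13) the norm growth and the negative improvements contribute at most $CL\theta^2/M$. Also $|q^1|+|q^{T+1}|\le C\theta^2\le CL\theta^2/M$. The total is at most $L\theta^2$, which proves (7).

Take $z=z^*$, for which $G(\cdot,z^*)\ge0$. Then (7) and Lemma 4.5 give $\Phi^{T+1}(z^*)\le5nL\theta^2$. Part 2 of that lemma completes the induction. ∎

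**Proof of Proposition 4.9.** By Lemma 4.7, (11), and (12), for $2\le t\le K$,

$$(\omega_I^t)^2\le CL\rho_I[\iota^t_I]_++C\theta^2/L. \tag{14}$$

Apply (7) with $z=z^*$, and use $z^{t+1}(I)\le C\rho_I$ and $K\le L^3$. This gives

$$\sum_{t=2}^K\sum_I\frac{z^{t+1}(I)}{\rho_I}(\omega^t_I)^2\le CL^2\theta^2. \tag{15}$$

By (2), (11), (12), and Lemma 4.7, for $t\ge2$,

$$\|z^{t+1}-z^t\|^2\le\frac C{L^2}\sum_I\frac{z^{t+1}(I)}{\rho_I}(\omega_I^t)^2+\frac{C\theta^2}{L^4}.$$

The first step has length at most $C\theta/L$. Therefore

$$\sum_{t=1}^K\|z^{t+1}-z^t\|^2\le C\theta^2. \tag{16}$$

We claim that every information set satisfies

$$\sum_{t=2}^K(\omega_I^t)^2\le CL\theta^2\sqrt K. \tag{17}$$

If $\rho_I\ge4H\theta$, then $z^{t+1}(I)\ge\rho_I/2$ by Lemma 4.4. In this case (17) follows from (15) and $L\le\sqrt K$.

Suppose instead that $\rho_I<4H\theta$. The subtree form of (1) gives

$$v_I(\tilde\ell^t,b^{t+1})-v_I(\tilde\ell^t,b^t)\ge[\iota_I^t]_+-\sum_J[-\iota^t_J]_+,$$

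where $J$ ranges over the subtree of $I$, including $I$. Sum over $t\le K$. Since $|v_I(\tilde\ell^t,b)|\le C\theta$, the left side telescopes to at most

$$C\theta+\sqrt n\sum_{t=2}^K\|\ell^t-\ell^{t-1}\|\le C\theta\sqrt K,$$

by (16) and Cauchy–Schwarz. By (13) and $\rho_J\ge\theta$, the subtracted terms total at most $CL\theta\le C\theta\sqrt K$. Thus $\sum_t[\iota^t_I]_+\le C\theta\sqrt K$. Now (14), with $\rho_I\le C\theta$ and $K\le L^3$, gives (17).

It remains to bound the gap. By Lemma 4.4, the best responses to $z^t$ lie in $\mathcal Z'$. The row player observed $Ay^{t+1}$ rather than $Ay^t$, so (1) and $\|[g_I^t]_+\|\le\omega_I^t$ give

$$\operatorname{Gap}(z^t)\le\sum_I\omega^t_I+\sqrt n\,\|y^{t+1}-y^t\|.$$

Squaring, and averaging over $2\le t\le K$ with (16) and (17), proves the proposition. ∎

### A.3 Proofs from Subsection 4.1

**From stages to rates.** Suppose that every stage with $M\ge M_0$ replaces its anchor, where $M_0\ge1$. Then $M$ never exceeds $\bar M=2M_0$, and at most $\log_2\bar M-1$ stages fail. Let $\bar K$ be one more than the value of $K$ at $\bar M$.

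The iterate $z_t$ is preceded by at least $t/\bar K-\log_2\bar M$ successful stages. Its own stage therefore has $\delta\le n\bar M2^{-t/\bar K}$. Every non-discarded iterate of a stage, and the next anchor, lies within $H\bar M\delta$ of the current anchor. Since $\delta$ halves with each new anchor, the anchors converge to an equilibrium $z^\infty$, and

$$\|z_t-z^\infty\|\le3nH\bar M^2\,2^{-t/\bar K}. \tag{18}$$

The gap is at most $\sqrt n$ times this bound. It remains to find $M_0$ in each case.

**Proof of Theorem 4.1.** Take $M_0=C_0\kappa$. With $L=M^7$ and $K=M^{20}=L^3/M$, Proposition 4.8 shows that the stage is not abandoned. Proposition 4.9 provides an iterate with

$$\operatorname{Gap}(z^t)^2\le C\theta^2/M^3\le C\delta^2/M\le\delta^2/4.\qquad∎$$

**Proof of Theorem 4.2.** Take $M_0=C_0\kappa$. Proposition 4.8 applies because $K=M^5=L^2/M$. Let $z'\in\mathcal Z'$ be a pair of best responses to $\bar z$, and set

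$$z=\bar z+\frac{\theta}{\sqrt n}(z'-\bar z).$$

Since $\theta\le\sqrt n$, this point lies in $\mathcal Z'$, and it is within $2H\theta$ of $\hat z$. Since $G(\bar z,\bar z)=0$, we have $G(\bar z,z)=\theta\operatorname{Gap}(\bar z)/\sqrt n$. Now (7) and Lemma 4.5 give $2K\,G(\bar z,z)\le CL\theta^2$, that is,

$$\operatorname{Gap}(\bar z)\le CL\theta/K. \tag{19}$$

This is at most $C\delta/M\le\delta/2$. ∎

**Proof of Theorem 4.3.** Take $M_0=\kappa$ and $L=C_0$.

*Local estimates.* The norm bounds in this step are due to Zhang et al. (2025). Write $R^t=\|r^t\|=\|p^t\|$ and $s=r^t+m^t-\gamma^t\mathbf 1$, so that $p^t=[s]_+$. Since $\langle e^t,p^t\rangle=0$,

$$\langle r^{t+1},p^t\rangle\ge\langle s+e^t,p^t\rangle=(R^t)^2,\qquad(R^{t+1})^2\le\|p^t+e^t\|^2=(R^t)^2+\|e^t\|^2.$$

Consequently,

$$0\le B(b^t,r^{t+1})\le R^{t+1}-R^t\le\frac{C\|\ell^t-\ell^{t-1}\|^2}{L\rho_I}. \tag{20}$$

We also have $\langle m^t,b^t\rangle-\gamma^t=\langle b^t,p^t-r^t\rangle=B(b^t,r^t)\ge0$. Hence $r^{t+1}-r^t\ge g^t$, and Lemma 4.6 applies.

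For any distribution $\zeta$ we have $\langle\zeta,s\rangle\le\langle\zeta,p^t\rangle$, with equality at $\zeta=b^t$. Therefore

$$\langle m^t,b^t-\zeta\rangle\ge B(\zeta,p^t)+B(b^t,r^t)-B(\zeta,r^t). \tag{21}$$

Take $\zeta=r^t/\|r^t\|_1$. The right side of (21) is then at least $B(b^t,r^t)=\|p^t-r^t\|^2/(2\|p^t\|_1)$. The left side equals $\langle g_I(\ell^{t-1},b^t),b^t-\zeta\rangle$. By (8) and Lemma 4.4, it follows that

$$\|p^t-r^t\|\le C\theta\qquad\text{whenever }\|\ell^{t-1}-\hat\ell\|\le2H\theta. \tag{22}$$

*Confinement.* By (22) and Lemma 4.5, $\|z^1-\hat z\|\le H\theta$. Suppose that $\|z^t-\hat z\|\le H\theta$ for all $t\le T$. We have $\|r^{t+1}-p^t\|\le\|e^t\|\le C\theta$, so (22) gives $\|p^{t+1}-p^t\|\le C\theta$. As in Proposition 4.8, this holds first for the column player and then for the row player, and it yields $\|z^{T+1}-\hat z\|\le2H\theta$.

By (1), the row player's total improvement can be written in two ways:

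$$\sum_Ix^{t+1}(I)\,\iota_I^t=\langle\ell^t,x^{t+1}-x^t\rangle=\sum_Ix^t(I)\langle m_I^{t+1},b_I^{t+1}-b_I^t\rangle.$$

The same holds for the column player. Apply (21) at time $t+1$ with $\zeta=b^t$, and then use (9), (20), and (2). Since $z^t(I)\le C\rho_I$, we get

$$\sum_Iz^{t+1}(I)\,\iota^t_I\ge\frac LC\|z^{t+1}-z^t\|^2-C\sum_I\rho_I(R_I^{t+1}-R_I^t).$$

Let $S=\sum_{t\le T}\|z^{t+1}-z^t\|^2$. By (20), $\sum_I\rho_I(R^{T+1}_I-R^1_I)\le C(S+\theta^2)/L$. Summing (6) now gives, for every $z\in\mathcal Z'$ within $2H\theta$ of $\hat z$,

$$\sum_{t=1}^T\big(G(z^t,z)+G(z^{t+1},z)\big)+2\Phi^{T+1}(z)+\Big(\frac LC-\frac CL\Big)S\le2\Phi^1(z)+C\theta^2.$$

Because $L=C_0$, the coefficient of $S$ is nonnegative and $C\theta^2\le L\theta^2$. Taking $z=z^*$ and applying Lemma 4.5 closes the induction, for every $T$.

*Rate.* The proof of (19) now applies unchanged, and gives $\operatorname{Gap}(\bar z)\le CLM\delta/K$. This is at most $\delta/2$ for a suitable polynomial $K_0(n)$. Thus (18) holds with $\bar M=2\kappa$ and $\bar K\le\mathrm{poly}(n)\,\kappa$. ∎

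### A.4 Proofs from Section 5

**Proof of Theorem 5.1.** We first analyze a core game from prescribed initial regrets. We then realize those regrets from the standard initialization. In this proof, $O(\cdot)$ hides absolute constants, and $\varepsilon>0$ is a sufficiently small constant.

*The core game.* At $I_0$ the row player chooses *out*, for payoff $0$, or *in*. After *in*, it chooses $i\in\{1,2,3\}$ at $I_1$. The column player chooses $j\in\{1,2,3\}$ at a single information set $J$. The payoff after *in* is $\mathbb 1[i=j]-\frac13$.

Let $s$ be the probability of *in*. Write $b_{I_1}=\frac13\mathbf 1+\phi$ and $b_J=\frac13\mathbf 1+\eta$. The expected payoff is $s\langle\phi,\eta\rangle$. Write the regrets as

$$r_{I_0}=(o,c),\qquad r_{I_1}=\tfrac\alpha3\mathbf 1+w,\qquad r_J=\tfrac\beta3\mathbf 1+\xi,$$

where $c$ is the regret of *in*, and $w,\xi\perp\mathbf 1$. For any sequence $f$, put $f^0=f^1$ and $\hat f^t=(3f^t-f^{t-1})/2$. Let $V^t=\langle\phi^t,\eta^{t+1}\rangle$. As long as nothing is truncated, the dynamics are

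$$\begin{aligned}
\xi^{t+1}&=\xi^t-s^t\phi^t,&\beta^{t+1}&=\beta^t+3s^t\langle\phi^t,\eta^t\rangle,&\eta^t&=\hat\xi^t/\hat\beta^t,\\
w^{t+1}&=w^t+\eta^{t+1},&\alpha^{t+1}&=\alpha^t-3V^t,&\phi^t&=\hat w^t/\hat\alpha^t,\\
c^{t+1}&=c^t+(1-s^t)V^t,&o^{t+1}&=o^t-s^tV^t,&s^t&=\hat c^t/(\hat o^t+\hat c^t).
\end{aligned}$$

Start from $\alpha^1=\beta^1=1$, $o^1=\frac16$, $c^1=\frac32\varepsilon^2$, and $\|w^1\|=\frac13$. Set $\xi^1=\varepsilon e+\frac32s^1\phi^1$, where $e$ is a unit vector orthogonal to $\mathbf 1$ and $w^1$. Then $\hat\xi^2=\varepsilon e$, so $V^1=0$.

Let $d_t=\|\xi^t\|$ and $\mu_t=c^t/(\frac32d_t^2)$. We prove by induction that, for all $t$:

1. Each of $|\alpha^t-1|$, $|\beta^t-1|$, $|o^t-\frac16|$, and $|\|w^t\|-\frac13|$ is at most $\varepsilon$, and $0<d_t\le2\varepsilon$.
2. $|\mu_t-1|\le0.4$ and $0.99\le d_t/d_{t-1}\le1.01$.

These bounds keep all regret and prediction coordinates positive, so no truncation occurs. They hold for $t\le2$ by inspection, with $\mu_0,\mu_1,\mu_2=1+O(\varepsilon)$. Assume them up to time $T\ge2$, and write $d=d_T$.

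*Step 1: the entry probability tracks $d^2$.* For $t\in\{T-2,T-1,T\}$ with $t\ge1$, the hypotheses give

$$s^t=6\hat c^t+O(\varepsilon d^2)=O(d^2),\qquad\xi^{t+1}-\xi^t=O(d^2),\qquad\beta^{t+1}-\beta^t=O(d^3).$$

Hence $d_{t+1}=d_t(1+O(\varepsilon))$, and $\eta^t,\eta^{t+1}=\xi^T+O(\varepsilon d)$. For those $t<T$, the update of $c$ gives $V^t=O(d^2)$. Thus $\alpha$ changes by $O(d^2)$ in those rounds, and $\|\phi^T\|=\frac13+O(\varepsilon)$.

Decompose

$$V^T-V^{T-1}=\langle\phi^T-\phi^{T-1},\eta^T\rangle+\langle\phi^T,\eta^{T+1}-\eta^T\rangle.$$

For $T\ge3$ we have $\hat w^T-\hat w^{T-1}=(3\eta^T-\eta^{T-1})/2$, so the first term is $d^2+O(\varepsilon d^2)$. For $T=2$ we have $\hat w^2-\hat w^1=\frac32\eta^2$, so it is $\frac32d^2+O(\varepsilon d^2)$. Also $\hat\xi^{T+1}-\hat\xi^T=-(3s^T\phi^T-s^{T-1}\phi^{T-1})/2$. The second term is therefore

$$-\tfrac19\cdot6\cdot\tfrac12\big(3\hat c^T-\hat c^{T-1}\big)+O(\varepsilon d^2)=-\tfrac32c^T+c^{T-1}-\tfrac16c^{T-2}+O(\varepsilon d^2).$$

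In particular, $V^T=O(d^2)$, so $V^T-V^{T-1}=c^{T+1}-2c^T+c^{T-1}+O(d^4)$. Substituting and dividing by $\frac32d^2$, we obtain

$$\mu_{T+1}-1=\tfrac12(\mu_T-1)-\tfrac16(\mu_{T-2}-1)+\tfrac13\mathbb 1[T=2]+O(\varepsilon).$$

Thus $\mu_3=\frac43+O(\varepsilon)$. Since $\frac12+\frac16<1$, the bound $|\mu_{T+1}-1|\le0.4$ is preserved for all later $T$. The same contraction gives an absolute constant $t_0$ such that $|\mu_t-1|\le0.01$ for $t_0-1\le t\le T+1$.

*Step 2: $d_t$ decays slowly.* We have $\xi^t=\hat\beta^{t+1}\eta^{t+1}+\frac32s^t\phi^t$. Substituting this into the update of $\xi$ gives the exact identity

$$d_{t+1}^2-d_t^2=-2s^t\hat\beta^{t+1}V^t-2(s^t)^2\|\phi^t\|^2.$$

The right side is $O(d_t^4)$ for all $t\le T$. For $t\ge t_0$, Step 1 gives $|s^t/(9d_t^2)-1|\le0.02+O(\varepsilon)$ and $|V^t|\le(0.03+O(\varepsilon))d_t^2$. The right side then lies in $[-20d_t^4,-16d_t^4]$.

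Hence $d_{t+1}^{-2}-d_t^{-2}$ is $O(1)$ for $t<t_0$, and lies in $[15,21]$ for $t\ge t_0$. It follows that $d_{T+1}\le2\varepsilon$ and $\sum_{t\le T}d_t^4=O(\varepsilon^2)$.

*Step 3: the other variables barely move.* Since $\eta^{t+1}-\eta^t=O(d_t^2)$ and $V^t=O(d_t^2)$, we have $\langle\phi^t,\eta^t\rangle=O(d_t^2)$. So $\beta$ and $o$ change by $O(d_t^4)$ per round, and by $O(\varepsilon^2)$ in total. The quantity $\alpha+3(c-o)$ is constant, so $\alpha^{T+1}=1+O(\varepsilon^2)$.

For $t\ge2$ we have $w^t=\hat\alpha^t\phi^t-\eta^t/2$, which gives

$$\|w^{t+1}\|^2-\|w^t\|^2=2\hat\alpha^tV^t+\tfrac12\big(\|\eta^{t+1}\|^2-\|\eta^t\|^2+\|\eta^{t+1}-\eta^t\|^2\big).$$

Also $\big((\alpha^{t+1})^2-(\alpha^t)^2\big)/3=-2\hat\alpha^tV^t+O(d_t^4)$. Therefore $\|w^t\|^2+(\alpha^t)^2/3-\|\eta^t\|^2/2$ changes by $O(d_t^4)$ per round. The first round changes $\|w\|^2$ by $O(\varepsilon^2)$. Hence $\|w^{T+1}\|=\frac13+O(\varepsilon^2)$, which completes the induction.

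Step 2 now gives $d_t=\Theta(t^{-1/2})$. The gap at $(x^t,y^t)$ equals $\max_i\eta_i^t+s^t\max_j(-\phi_j^t)$. Since $\eta^t\perp\mathbf 1$, the first term lies between $\|\eta^t\|/\sqrt6$ and $\|\eta^t\|$. The second is nonnegative and $O(d_t^2)$. Thus the gap is $\Theta(t^{-1/2})$, and the same argument applies to $(x^t,y^{t+1})$.

*Step 4: the standard initialization.* Add a dummy action to each of $I_0$, $I_1$, and $J$. The core payoff vanishes on it, and it costs its owner $1$. Give the row player a further root information set with actions $\{\text{on},\text{off}\}$. Give the column player one with actions $\{\text{on},\text{off},\text{idle}\}$. Add to the row player's payoff the term

$$y_{\rm on}\big(\langle h,x\rangle+k\big)+k\,y_{\rm idle}-x_{\rm on}\big(\langle h',y\rangle+k'\big).$$

Here $h$ is supported on the actions of $I_0$ and $I_1$, and $h'$ on the column player's actions. We set $k=\|h\|_1+2$ and $k'=\|h'\|_1+1$. Any such bilinear payoff comes from a game with perfect recall: chance secretly picks a pair of sequences, and the corresponding entry, suitably scaled, is paid if both players follow them.

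In round 1, all strategies are uniform and $x_{\rm on}=\frac12$. For any $h$, we can choose $h'$ to give the column player arbitrary instantaneous regrets that sum to zero at each information set. At $J$, we give the three original actions their prescribed regrets, and the dummy minus their sum. At the new information set, we choose $(1,1,-2)$.

This determines $y^2$ independently of $h$, with $y^2_{\rm on}=\frac12$. We can therefore choose $h$, first at $I_1$ and then at $I_0$, to give the row player its prescribed regrets in the same way. Having fixed $h$, we choose $h'$ as above. After round 1, each core strategy is proportional to its prescribed regret vector.

The row player's *on* always has negative utility, so $x^t_{\rm on}=0$ for $t\ge2$. In round 2, the column player's *on* has instantaneous regret at most $-1$, and *idle* has negative instantaneous regret. Hence $y^3$ plays *off*, and this persists. The row player's observation in round 2 is already made against $y^3$.

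From round 2 onward, both players thus observe exactly the core utilities on the original actions. The dummy actions have negative instantaneous regret and are never played. The dummy, *on*, and *idle* actions are also never best responses from round 3 onward, so the gaps agree with those of the core game. The core analysis therefore applies with time shifted by one round, which proves the theorem. ∎
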